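\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\haus}{{\cal H}}
\newcommand{\dive}{\mathop{\rm div}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\tg}{{\bf t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\LARGE Minimality in small domains for the Mumford-Shah functional: curves, triple junctions, and crack tips}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, in the plane, a function which satisfies the Euler conditions for the Mumford-Shah functional and has nonvanishing jumps is the unique minimizer, for its own boundary values, in a neighbourhood of each point. The discontinuity set may be any network of curves with triple junctions and free endpoints. Together with the recent solution of the Mumford-Shah conjecture, this characterizes the functions that are minimizers in small domains. We construct explicit calibrations near regular points, in every dimension, and near triple junctions. Near a crack tip we combine a calibration of a thin annulus with a stability inequality.
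\end{abstract}

\section{Introduction}

We consider the homogeneous Mumford-Shah functional \cite{MS}
\begin{equation}\label{F}
F(u,A):=\int_A|\nabla u|^2\,dx+\haus^{n-1}(S_u\cap A),
\end{equation}
where $A$ is a Borel subset of an open set $\Om\subset\R^n$, $n\ge2$, and $u\in SBV_{\rm loc}(\Om)$ has approximate gradient $\nabla u$ and discontinuity set $S_u$ (see \cite{AFP}). All our functions have locally finite energy, and $K_u$ denotes the closure of $S_u$ in $\Om$.

We call $w$ a {\it Dirichlet minimizer\/} in an open set $U\subset\subset\Om$ if
$$F(w,\overline U)\le F(u,\overline U)\qquad\hbox{whenever $u=w$ a.e.\ outside $U$,}$$
and the {\it unique\/} Dirichlet minimizer if equality forces $u=w$ a.e. Both properties pass to smaller sets. If $U$ is Lipschitz and $\haus^{n-1}(S_w\cap\partial U)=0$, they imply minimality among functions with the same trace, which is the notion used in \cite{DMM}.

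Let $K:=K_w$. A point of $K$ is {\it regular\/} if near it $K$ is a $C^\infty$ hypersurface and the restrictions $w_1,w_2$ of $w$ to the two sides $\Om_1,\Om_2$ are $C^\infty$ up to $K$. We denote by $\nu$ the unit normal pointing into $\Om_2$, and set $\kappa:=\dive_K\nu$. The classical Euler conditions are:
\begin{description}
\item[(a)] $\Delta w=0$ in $\Om\setminus K$;
\item[(b)] $\partial_\nu w_1=\partial_\nu w_2=0$ at regular points;
\item[(c)] $\kappa=|\nabla w_2|^2-|\nabla w_1|^2$ at regular points.
\end{description}
For $n=2$, a point of $K$ is a {\it tip\/} (respectively, a {\it triple junction\/}) if near it $K$ consists of one $C^1$ arc (respectively, three otherwise disjoint $C^1$ arcs) issuing from that point, all other points of the arcs being regular. We call $K$ a {\it network\/} if each of its points is regular, a tip, or a triple junction. Minimizers satisfy three more conditions:
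\begin{description}
\item[(d)] at a triple junction the arcs form angles of $2\pi/3$;
\item[(e)] at a tip $x_0$ we have $\lim_{r\to0}r^{-1}\int_{B_r(x_0)}|\nabla w|^2dx=1$;
\item[(f)] the two limits of $w$ at a regular point are different, and the three limits at a triple junction are pairwise different.
\end{description}
The limits at a triple junction exist when (a)--(d) hold; see Section 4.

Dal Maso, Mora, and Morini \cite{DMM} proved that these conditions imply minimality in small domains when $K$ is a straight segment crossing a planar domain and the first two tangential derivatives of $w$ do not vanish. They asked for the same result without special assumptions on $K$. Mora and Morini \cite{MM} obtained it for an analytic plane curve, in a whole neighbourhood of the curve. Mora \cite{Mo} treated a triple junction made of straight segments, with $w$ of class $C^2$ up to the vertex. The second variation was studied in \cite{CMM}. Strict stability is known to imply $L^1$-local minimality for regular plane curves \cite{BM}, and minimality under $W^{2,\infty}$-small deformations for triple junctions \cite{Cr}. As for tips, Bonnet and David \cite{BD} proved the minimality of the homogeneous crack tip $\sqrt{2\rho/\pi}\cos(\phi/2)$ (see also \cite{DDF}), while Carioni and Patrini \cite{CP} have shown that it has no calibration.

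In this paper we prove that, {\it if $n=2$, $K$ is any network, and {\rm(a)--(f)} hold, then $w$ is the unique Dirichlet minimizer in a neighbourhood of every point}. No further hypothesis can be removed. Indeed, by the solution of the Mumford-Shah conjecture due to Deangelis \cite{De} (see also \cite{OA}), every function that is a minimizer in small domains is of this form. We thus obtain a necessary and sufficient condition (Theorem \ref{main}); the proof of sufficiency does not use \cite{De} or \cite{OA}. At regular points we prove the result in every dimension. We do not treat singular points when $n\ge3$.

At regular points and triple junctions we use the calibration method of Alberti, Bouchitt\'e, and Dal Maso \cite{ABD}. Our calibrations are built from one vector field for each phase, in the spirit of the paired calibrations of \cite{LM} and of their coercive versions in \cite{FHLS}. At a tip we use compactness, regularity, and second variation, a scheme which goes back to White \cite{Wh} and was applied to (\ref{F}) in \cite{BM}. The new ingredients there are an explicit coercivity inequality that allows the tip to move, and a calibration of a thin annulus that takes the place of boundary regularity.

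The paper is organized as follows. Section 2 contains a general construction of calibrations and an a priori estimate. Regular points are treated in Section 3, triple junctions in Section 4, and tips in Section 5. In Section 6 we deduce the characterization.

\section{Preliminary results}

Let $V\subset\Om$ be open, and let $Z\subset V$ be empty or a single point. Assume that all points of $K\cap V\setminus Z$ are regular, with $w_1\ne w_2$. Let $\Phi\in C^1((V\setminus Z)\times\R;\R^n)$ be bounded, and independent of $z$ for $|z|$ large. We call $\Phi$ a {\it calibration\/} for $w$ in $V$ if, for some $h\in L^\infty_{\rm loc}(V\setminus Z)$, the following hold.
\begin{description}
\item[(C1)] For a.e.\ $x$, the function
$$D(x,z):=h(x)-\dive_x\Phi(x,z)-\tfrac14|\partial_z\Phi(x,z)|^2$$
is positive for $z\ne w(x)$. At $z=w(x)$ we have $D=0$ and $\partial_z\Phi=2\nabla w$.
\item[(C2)] $|\Phi(x,z)-\Phi(x,z')|\le1$ for all $x,z,z'$, and $\Phi(x,w_2)-\Phi(x,w_1)=\nu$ on $K\setminus Z$.
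\end{description}
The divergence free field of \cite{ABD} is $(\partial_z\Phi,\,h-\dive_x\Phi)$. We need their criterion with boundary terms.

\begin{lemma}\label{cal}
Let $\Phi$ be a calibration for $w$ in $V$. For every $u$ and every Lipschitz function $\varphi\ge0$ with compact support in $V\setminus Z$,
\begin{equation}\label{calin}
\int\varphi\,dF(u,\cdot)-\int\varphi\,dF(w,\cdot)\ge\int\varphi\,D(x,u)\,dx+\int\big(\Phi(x,w)-\Phi(x,u)\big)\cdot\nabla\varphi\,dx.
\end{equation}
In particular, $w$ is the unique Dirichlet minimizer in every $U\subset\subset V$.
\end{lemma}

{\bf Proof.} The chain rule \cite[Theorem 3.96]{AFP}, the inequality $\partial_z\Phi\cdot\nabla u\le\frac14|\partial_z\Phi|^2+|\nabla u|^2$, and (C2) give
$$\dive\big(\Phi(x,u(x))\big)\le\big(h-D(x,u)\big)\,dx+F(u,\cdot)$$
as measures, with equality for $u=w$. Testing with $\varphi$ and subtracting yields (\ref{calin}). For the last assertion take $\varphi=1$ on $\overline U$, cut off in a ball of radius $\eps$ around $Z$. The last term in (\ref{calin}) is then $O(\eps^{n-1})$, and we let $\eps\to0$. \qed

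All our calibrations have the same form. Suppose that (a) holds and that $K$ divides $V$ into finitely many open sets $\Om_i$, with $w=w_i$ in $\Om_i$ for some bounded $w_i\in C^2(V\setminus Z)$. Consider vector fields $\xi_i,q$ and functions $\tau>0$ and $0\le\chi_i\le1$, all of class $C^1$ in $V\setminus Z$, with $\tau$ bounded and $\chi_i=1$ in $\Om_i$. Let $R(s):=(1-s^2)_+^2$, and define
\begin{equation}\label{Phi}
\Phi:=q+\sum_i\mu_ia_i,\qquad\mu_i:=\chi_iR\Big(\frac{z-w_i}\tau\Big),\qquad a_i:=\xi_i-q+2(z-w_i)\nabla w_i.
\end{equation}
We also set
$$P_i:=\dive\xi_i-|\nabla w_i|^2,\qquad h:=P_j\ \hbox{ in }\Om_j,\qquad L:=-\dive q.$$

\begin{lemma}\label{con}
Assume that the following conditions hold at every $x\in V\setminus Z$, for all indices $i\ne j$ whose cut-off functions have $x$ in their support (conditions involving only $i$ are required for each such index):
\begin{description}
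\item[(H1)] $|\xi_i|\le\frac35$, \ $|q|\le\frac1{20}$, \ $\tau|\nabla w_i|\le\frac1{40}$, \ and \ $|w_i-w_j|\ge2\tau$;
\item[(H2)] $\zeta:=\xi_j-\xi_i$ satisfies
$|\zeta|^2+16\tau^2(|\zeta\cdot\nabla w_i|+|\zeta\cdot\nabla w_j|)^2\le1$,
and on the interface between $\Om_i$ and $\Om_j$ it is the unit normal pointing into $\Om_j$;
\item[(H3)] $|h|+|\nabla w_i|^2+8\tau^{-2}+4|\nabla\tau|/\tau+|\nabla\chi_i|\le L/2$;
\item[(H4)] $P_j-P_i>4\tau^2|\Delta w_i|^2/L+|\nabla\chi_i|-\frac L8(1-\chi_i)$ \ if $x\in\Om_j$.
\end{description}
Then $\Phi$ is a calibration for $w$ in $V$.
\end{lemma}

The construction is pointwise and symmetric in the indices. So the {\it sheets\/} $w_i$ need only be labelled locally, and $w_i,\xi_i$ need only be defined near the support of $\chi_i$.

\medskip
{\bf Proof.} By (H1) the bands $\{|z-w_i|<\tau\}$ are disjoint, and $|a_i|\le7/10$ in the $i$-th band. Outside the bands $\Phi=q$ and $D=h+L>0$. In the $i$-th band write $z-w_i=\tau s$ and drop the index from $\mu,a,\chi$. A direct computation gives
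\begin{align*}
h-D={}&-(1-\mu)L+\mu P_i+2\mu\tau s\,\Delta w_i-\mu(1-\mu)|\nabla w_i|^2-(1-\mu)\,\partial_z\mu\;a\cdot\nabla w_i\\
&+\tfrac14(\partial_z\mu)^2|a|^2+R(s)\,a\cdot\nabla\chi-\chi sR'(s)\,a\cdot\nabla\tau/\tau.
\end{align*}
We have $|R'(s)|\le4|s|$, $s^2\le1-\mu$, and $1-\chi\le1-\mu$. Hence
\begin{align*}
-(1-\mu)\,\partial_z\mu\;a\cdot\nabla w_i+\tfrac14(\partial_z\mu)^2|a|^2&\le(1-\mu)\big(|\nabla w_i|^2+8\tau^{-2}\big),\\
2\mu\tau|s\,\Delta w_i|&\le(1-\mu)\tfrac L4+4\mu\tau^2|\Delta w_i|^2/L,\\
|\nabla\chi|&\le(1-\mu)\big(|\nabla\chi|+\tfrac L8\big)+\mu\big(|\nabla\chi|-\tfrac L8(1-\chi)\big),
\end{align*}
and the last term of $h-D$ is at most $4(1-\mu)|\nabla\tau|/\tau$. By (H3),
$$D\ge(1-\mu)\tfrac L8+\mu\Big(h-P_i-4\tau^2|\Delta w_i|^2/L-|\nabla\chi|+\tfrac L8(1-\chi)\Big).$$
If $x\in\Om_j$ with $j\ne i$, this is positive by (H4). If $x\in\Om_i$, the bracket vanishes, so $D>0$ for $s\ne0$. For $s=0$ we have $D=0$ and $\partial_z\Phi=2\nabla w_i$. This proves (C1).

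Since $\Phi(x,w_i)=\xi_i$ on $\overline{\Om_i}$, the equality in (C2) follows from (H2). Unless $z$ and $z'$ lie in two different bands, (H1) gives $|\Phi(x,z)-\Phi(x,z')|\le3/4$. If they lie in the bands $i\neq j$, we mark with a prime the quantities computed at $z'$, and set $m:=\max\{|s|,|s'|\}$. By (H1) and (H2),
$$|a-a'|^2\le|\zeta|^2+4\tau m\big(|\zeta\cdot\nabla w_i|+|\zeta\cdot\nabla w_j|\big)+\tfrac14m^2\le1+\tfrac12m^2.$$
Now $\mu a-\mu'a'=\mu\mu'(a-a')+\mu(1-\mu')a-(1-\mu)\mu'a'$, and $1-\mu\mu'\ge m^2$. By convexity,
$$|\mu a-\mu'a'|^2\le\mu\mu'(1+\tfrac12m^2)+\tfrac12(1-\mu\mu')\le1.$$
This proves (C2). \qed

In the rest of this section $n=2$. We write $x=\rho e^{i\phi}$, with polar frame $e_\rho,e_\phi$. The symbol $\perp$ denotes rotation by $\pi/2$, and $\tg=-\nu^\perp$ is the unit tangent to $K$. Conditions (a)--(c) are invariant under the scaling $w\mapsto r^{-1/2}w(r\,\cdot)$.

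Let ${\cal T}:=|\nabla w|^2I-2\nabla w\otimes\nabla w$. Let $A$ be a Lipschitz domain whose boundary is transversal to $K$ and whose closure meets $K$ only at regular points. Integrating by parts and using (a)--(c), we get for every Lipschitz field $X$
\begin{equation}\label{stress}
\int_A{\cal T}:DX\,dx+\int_{K\cap A}\tg\cdot\partial_\tg X\,d\haus^1=\int_{\partial A}X\cdot{\cal T}\nu_A\,d\haus^1+\sum_{K\cap\partial A}X\cdot\tg_{\rm out},
\end{equation}
where $\nu_A$ and $\tg_{\rm out}$ point out of $A$. The left-hand side is the first variation of $F$ under the deformation generated by $X$.

By (b), a harmonic conjugate $\psi$ of $w$ is constant along each side of a regular arc.

\begin{lemma}\label{est}
Let $K\cap B_2$ be a graph through the origin, made of regular points, with Lipschitz constant at most $1/2$. Assume {\rm(a)--(c)}. Suppose that on each side the conjugate $\psi$ vanishing on $K$ satisfies $|\psi|\le M\le M_0$. Then for every $m\ge1$
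$$|D^mw|\le CM\quad\hbox{in }B_1\setminus K,\qquad|\partial_\tg^{m-1}\kappa|\le CM^2\quad\hbox{on }K\cap B_1,$$
where $C$ depends only on $m$ and $M_0$.
\end{lemma}

{\bf Proof.} Seen from any point of $K$, each side lies in a sector of fixed opening smaller than $4\pi/3$. Comparison with $\rho^{3/4}\cos(3\phi/4)$ gives $|\psi|\le CM\dist(\cdot,K)^{3/4}$ in $B_{7/4}$, and hence $|\nabla w|\le CM\dist(\cdot,K)^{-1/4}$ in a smaller disc. Given nearby points $y,y'\in K$, apply (\ref{stress}) with constant $X$ to a rectangle of height $4|y-y'|$ whose vertical sides pass through $y$ and $y'$. We obtain $|\tg(y)-\tg(y')|\le CM^2|y-y'|^{1/2}$. The Schauder estimates now bound $\psi$ by $CM$ in $C^{1,1/2}$, and (c) bounds $\kappa$ by $CM^2$ in $C^{0,1/2}$. Iterating on smaller discs gives the result. \qed

A bound on the Dirichlet integral in a larger disc gives the required bound on $\psi$: choose a circle on which $\int|\nabla\psi|^2$ is controlled, and apply the maximum principle.

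Finally, let the origin be a tip or a triple junction. For small $r$ each component of $B_r\setminus K$ is simply connected, so $w$ has a conjugate $\psi$ there. Since $\nabla\psi\in L^2$, the oscillation of $\psi$ on the circular arc of radius $\rho$ tends to $0$ along a sequence of radii. Hence $\psi$ takes the same constant value on the two boundary arcs lying in $K$, and we normalize this value to $0$. By the maximum principle, $\psi(x)\to0$ as $x\to0$.

\section{The regular case}

In this section $n\ge2$ is arbitrary. Near regular points where (f) holds, we choose $\Om_2$ to be the side with the larger trace. Let $d$ be the signed distance from $K$, positive in $\Om_2$, and let $B:=D^2d$. On $K$ we define
$$J:=2B(\nabla w_2,\nabla w_2)-2B(\nabla w_1,\nabla w_1)-|B|^2.$$
This is the potential appearing in the second variation computed in \cite{CMM}. If $n=2$, condition (c) gives $J=\kappa^2$.

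\begin{theorem}\label{reg}
Let $\Gamma$ be a compact set of regular points, near which {\rm(a), (b), (c), (f)} hold. Suppose that some smooth tangent field $Y$ on $K$ satisfies
\begin{equation}\label{Y}
J+\dive_KY-|Y|^2>0\qquad\hbox{on }\Gamma.
\end{equation}
Then $w$ is the unique Dirichlet minimizer in a neighbourhood of $\Gamma$. Such a field $Y$ exists if $\Gamma$ is a single point. If $n=2$, it exists for every $\Gamma$.
\end{theorem}

{\bf Proof.} Extend $w_1$ and $w_2$ smoothly across $K$, and extend $Y$ so that it is constant along the normals. For $\eps>0$ set
\begin{equation}\label{zeta}
\zeta:=(1-kd^2)\nabla d+d\,Y,\qquad k:=\tfrac12|Y|^2+\eps,\qquad\xi_2:=\tfrac12\zeta,\qquad\xi_1:=-\tfrac12\zeta.
\end{equation}
On $K$ we have $\partial_\nu\Delta d=-|B|^2$. Differentiating (b) in the tangential direction $\nabla w_i$ gives $\partial_\nu|\nabla w_i|^2=-2B(\nabla w_i,\nabla w_i)$. Together with (c), this yields
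$$\Delta d-|\nabla w_2|^2+|\nabla w_1|^2=Jd+O(d^2),$$
where functions defined on $K$ are evaluated at the nearest point. Therefore
\begin{equation}\label{exp}
\begin{gathered}
P_2-P_1=\big(J+\dive_KY-|Y|^2-2\eps\big)d+O(d^2),\\
|\zeta|^2=1-2\eps d^2+k^2d^4,\qquad\zeta\cdot\nabla w_i=O(d),\qquad\Delta w_i=O(d).
\end{gathered}
\end{equation}
Choose $\eps$ so that the coefficient of $d$ in the first line is positive on $\Gamma$. Let $\chi_i:=1$. Take $\tau$ to be a small constant, so that (H2) and the conditions on $\tau$ in (H1) hold near $\Gamma$. Then take $q:=-\Lambda d\,\nabla d$, for which $L=\Lambda(1+O(d))$, with $\Lambda$ so large that (H3) holds near $\Gamma$. In a sufficiently small neighbourhood of $\Gamma$ we also have $|q|\le1/20$, and (H4) follows from (\ref{exp}). Lemmas \ref{cal} and \ref{con} give the first assertion.

If $\Gamma=\{x_0\}$, let $Y$ be the tangential part of $N(x-x_0)$, with $N$ large. If $n=2$, it suffices to consider a compact arc or a closed curve. In both cases there are a function $y$ and a constant $c>0$ with $\kappa^2+\partial_\tg y=c$; on a closed curve, $c$ is the mean value of $\kappa^2$. For $Y=\delta y\,\tg$ the left-hand side of (\ref{Y}) equals $(1-\delta)\kappa^2+\delta c-\delta^2y^2$, which is positive for small $\delta>0$. \qed

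{\bf Remark.} For $n=2$ this recovers the minimality statements of \cite{DMM} and the tubular neighbourhood theorem of \cite{MM}. Near a point $x_0\notin K$, Lemma \ref{con} applies with a single sheet, $\xi=0$, $\tau$ a small constant, and $q=-\Lambda(x-x_0)$. So $w$ is the unique Dirichlet minimizer near such points too (compare \cite{ABD}).

\section{The triple junction}

From now on $n=2$. Near a triple junction $\nabla w$ is in general only H\"older continuous. For this reason the width $\tau$ of the bands will shrink to zero at the vertex.

\begin{theorem}\label{tri}
Let the origin be a triple junction, and assume that {\rm(a)--(d)} and {\rm(f)} hold near it. Then $w$ has a calibration, with $Z=\{0\}$, in a disc centred at the origin. Hence $w$ is the unique Dirichlet minimizer in every smaller disc.
\end{theorem}

{\bf Proof.} Indices are taken modulo $3$. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the arcs, in counterclockwise order, and let $\Om_k$ be the sector between $\Gamma_k$ and $\Gamma_{k+1}$. Let $\tg_k$ be the tangent to $\Gamma_k$ at the origin, $\nu_k:=\tg_k^\perp$, and $\phi_k$ the polar angle measured from $\tg_k$. Put $\delta_k:=\dist(\cdot,\Gamma_k)$. All estimates below are for small $\rho=|x|$. We fix
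$$\beta:=\tfrac1{200},\qquad\lambda:=\tfrac32-\tfrac\beta4.$$

{\it Step 1. Estimates at the vertex.} In each sector we compare $\psi$ with $\rho^\lambda\cos\lambda(\phi_k-\pi/3)$, which by (d) is at least $c\rho^\lambda$ there. This gives $|\psi|\le C\rho^\lambda$. By Lemma \ref{est}, interior estimates, and scaling,
\begin{equation}\label{vert}
|D^mw|\le C_m\rho^{\lambda-m},\qquad|\partial_\tg^{m-1}\kappa|\le C_m\rho^{2\lambda-1-m}\qquad(m\ge1).
\end{equation}
In particular $w$ is Lipschitz in $\Om_k$ and has a limit $c_k$ at the origin. We have not used (f) so far.

Since $2\lambda-2>1/2$, the arc $\Gamma_k$ is a graph $\{s\,\tg_k+\gamma_k(s)\nu_k\}$ with $|\gamma_k^{(m)}(s)|\le C_ms^{5/2-m}$. Let $\omega_k$ be a smooth function of $\phi_k$, equal to $1$ for $|\phi_k|\le\pi/6$ and to $0$ for $\pi/4\le|\phi_k|\le\pi$. The map
$$S(y):=y+\sum_k\omega_k(y)\,\gamma_k(y\cdot\tg_k)\,\nu_k$$
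is a diffeomorphism near the origin. It sends the ray $\R_+\tg_k$ onto $\Gamma_k$, and $|D^m(S-{\rm id})|\le C_m|y|^{5/2-m}$. We extend $w\circ S-c_k$ from the $k$-th straight sector by a $C^3$ extension operator in the angular variable. This gives an extension $w_k$ of $w|_{\Om_k}$ to a punctured disc, with
$$|D^m(w_k-c_k)|\le C\rho^{\lambda-m}\qquad(0\le m\le3).$$

{\it Step 2. A field for the straight junction.} Define
$$G_k:=\rho^{2+\beta}(\cos2\phi_k-\cos\phi_k),\qquad E_k:=(\nabla G_k)^\perp+\tfrac\beta4\rho^{\beta-1}(x\cdot\nu_k)\,x.$$
Then $E_1+E_2+E_3=0$. Moreover $E_k$ is homogeneous of degree $1+\beta$ and vanishes on $\R_+\tg_k$. With $c=\cos\phi_k$ we compute
$$(\nabla G_k)^\perp\cdot\nu_k=\partial_{\tg_k}G_k=-\rho^{1+\beta}(1-c)\big[(1-\beta)(1-c)+\beta(1+2c^2)\big].$$
The bracket is at least $\beta$, and $(x\cdot\nu_k)^2\le2\rho^2(1-c)$. Hence
\begin{equation}\label{E}
E_k\cdot\nu_k\le-\tfrac\beta2\rho^{1+\beta}(1-\cos\phi_k),\qquad\dive E_k=\tfrac\beta4(2+\beta)\rho^{\beta-1}\,x\cdot\nu_k.
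\end{equation}
We transport $E_k$ to the curved junction by setting $\tilde E_k\circ S:=DS\,E_k/\det DS$. Then $(\dive\tilde E_k)\circ S=\dive E_k/\det DS$. It follows that $|\tilde E_k|\le C\rho^\beta\delta_k$ and
\begin{equation}\label{divE}
\dive\tilde E_k\ge c_0\rho^{\beta-1}\delta_k\ \hbox{ in }\Om_k,\qquad\dive\tilde E_k\le-c_0\rho^{\beta-1}\delta_k\ \hbox{ in }\Om_{k-1}.
\end{equation}
Here $c_0$ denotes a positive constant, which may decrease from line to line.

{\it Step 3. The fields $\xi_k$.} Let $N_k(x)$ be the unit normal to $\Gamma_k$, pointing into $\Om_k$, at the point with abscissa $s=x\cdot\tg_k$. Then $\dive N_k=\kappa$ on $\Gamma_k$. Set
$$\zeta_k^0:=\nu_k+\omega_k(N_k-\nu_k)-\tfrac12\sum_{l\ne k}\omega_l(N_l-\nu_l),\qquad\zeta_k:=\zeta_k^0+\tilde E_k,\qquad\xi_k:=\tfrac13(\zeta_k-\zeta_{k+1}).$$
Since $\sum_k\zeta_k=0$, we have $\xi_k-\xi_{k-1}=\zeta_k$. On $\Gamma_k$ this field is the unit normal. Also $|\xi_k|\to1/\sqrt3<3/5$ at the origin, and $|D^m(\zeta_k^0-\nu_k)|\le C_m\rho^{3/2-m}$.

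We claim that
\begin{equation}\label{short}
|\zeta_k|^2\le1-c_0\rho^{\beta-1}\delta_k^2.
\end{equation}
Let $x=S(y)$. If $|\phi_k(y)|\le\pi/8$, then $\zeta_k^0(x)=N_k(x)$ is a unit vector, and
$$N_k(x)\cdot\tilde E_k(x)=(1+\gamma_k'^2)^{-1/2}\,\nu_k\cdot E_k(y).$$
Otherwise $\delta_k$ is comparable with $\rho$, and
$$|\zeta_k^0|^2+2\zeta_k^0\cdot\tilde E_k=1+2\nu_k\cdot E_k(y)+O(\rho^{3/2}).$$
In both cases (\ref{short}) follows from (\ref{E}), because $1-\cos\phi_k(y)$ is comparable with $\delta_k^2/\rho^2$ and $|\tilde E_k|^2\le C\rho^{2\beta}\delta_k^2$.

The function $\dive\zeta_k^0-|\nabla w_k|^2+|\nabla w_{k-1}|^2$ vanishes on $\Gamma_k$ by (c). It is $O(\rho^{1/2})$ and its gradient is $O(\rho^{-1/2})$, so it is $O(\rho^{-1/2}\delta_k)$. By (\ref{divE}),
\begin{equation}\label{gap}
P_k-P_{k-1}\ge c_0\rho^{\beta-1}\delta_k\ \hbox{ in }\Om_k,\qquad P_{k-1}-P_k\ge c_0\rho^{\beta-1}\delta_k\ \hbox{ in }\Om_{k-1}.
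\end{equation}
In the same way, (a) and (b) give, for $i=k-1,k$,
\begin{equation}\label{err}
|\zeta_k\cdot\nabla w_i|\le C\rho^{\lambda-2}\delta_k,\qquad|\Delta w_i|\le C\rho^{\lambda-3}\delta_k.
\end{equation}

{\it Step 4. Conclusion.} We apply Lemma \ref{con} with
$$\chi_k:=1,\qquad\tau:=\rho^\beta,\qquad q:=-\tfrac1{20}e_\rho,\qquad L=\frac1{20\rho}.$$
Condition (H1) holds near the origin because the numbers $c_k$ are distinct. Since $h$ is bounded, the left-hand side of (H3) is at most $C\rho^{-2\beta}+1/(50\rho)$, which is smaller than $L/2$. By (\ref{err}),
$$\tau^2|\zeta_k\cdot\nabla w_i|^2\le C\rho^{3\beta/2-1}\delta_k^2,\qquad\tau^2|\Delta w_i|^2/L\le C\rho^{3\beta/2-1}\delta_k.$$
So (H2) follows from (\ref{short}), and (H4) from (\ref{gap}). \qed

{\bf Remark.} The theorem goes beyond \cite{Mo} even for straight arcs. It applies, for instance, to the function equal to $c_k+\rho^{3/2}\cos(3\phi_k/2)$ in the $k$-th sector, with distinct $c_k$, which is not $C^2$ up to the vertex.

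\section{The crack tip}

For $0<\phi<2\pi$ let
$$w_*:=\sqrt{2\rho/\pi}\,\cos\tfrac\phi2,\qquad\psi_*:=\sqrt{2\rho/\pi}\,\sin\tfrac\phi2,\qquad K_*:=[0,\infty)\times\{0\},$$
so that
\begin{equation}\label{grad}
\nabla w_*=(2\pi\rho)^{-1/2}\big(\cos\tfrac\phi2,\sin\tfrac\phi2\big),\qquad\nabla\psi_*=(\nabla w_*)^\perp.
\end{equation}

\begin{theorem}\label{tip}
Let the origin be a tip, and assume that {\rm(a), (b), (c), (e)} hold near it. Then $w$ is the unique Dirichlet minimizer in a disc centred at the origin.
\end{theorem}

We use the following known results. The formulation in $SBV$ is equivalent to the one with closed discontinuity sets, and a minimizer $v$ satisfies $F(v,B_r(x))\le2\pi r$ and $\haus^1(S_v\cap B_r(x))\ge cr$ for interior discs centred on $K_v$ (see \cite{DCL,AFP,DF}).
\begin{description}
\item[(R1)] $w_*$ is a Dirichlet minimizer in every disc \cite{BD}. Suppose that $v$ is a Dirichlet minimizer in every disc, that $\nabla v\not\equiv0$, and that all components of $K_v$ but one lie in a compact set. Then $v=w_*$ up to rigid motions, sign, and additive constants (\cite{BD}, \cite[Theorem 1.4.6]{DF}).
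\item[(R2)] There is $\eps>0$ with the following property. Let $v$ be a minimizer in $B_{2r}(x)$, and let $K_v$ be within Hausdorff distance $\eps r$ of a radius, a diameter, or three radii at equal angles. Then $K_v\cap B_r(x)$ is $C^{1,\alpha}$-diffeomorphic to that model \cite[Theorem 1.3.3]{DF}. In the case of a diameter it is a graph with a universal scale-invariant $C^{1,\alpha}$ bound, and it consists of regular points \cite[Chapters 7 and 8]{AFP}.
\item[(R3)] Let $v_j$ be uniformly bounded minimizers in a fixed disc, let $p_j$ tend to its centre, and let $r_j\to0$. Then a subsequence of $(K_{v_j}-p_j)/r_j$ converges locally in the Hausdorff sense. If the limit is nonempty and has no bounded component, it is a line, a half-line, or three half-lines at equal angles \cite[Theorems 1.4.6 and 2.2.3, Corollary 4.4.3]{DF}.
\item[(R4)] There are $\eps_0,\delta_0,C>0$ with the following property. Let $v$ be a minimizer in $B_1$ whose discontinuity set is $\{\rho e^{i\alpha(\rho)}:0<\rho<1\}$, with $\alpha$ smooth and $\rho|\alpha'|+\rho^2|\alpha''|\le\eps_0$. Then $|\kappa|\le C\rho^{\delta_0}$ for $\rho\le1/2$ (\cite[Theorem 2.1]{DFG}, following \cite{AM}).
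\end{description}

\begin{lemma}\label{conv}
Let $v_j$ be uniformly bounded Dirichlet minimizers in $B_{R}$, and suppose that $K_{v_j}\to K_*$ locally in $B_R$ in the Hausdorff sense. Let $R'<R$. For large $j$, the set $K_{v_j}\cap B_{R'}$ is a single arc with one tip $p_j$. Moreover $p_j\to0$, and the unit tangent converges uniformly to $e_1$.
\end{lemma}

{\bf Proof.} By (R2) the set is a single arc, with a tip $p_j\to0$. By (R2) and Lemma \ref{est} it converges smoothly to $K_*$ away from the origin.

Let $r_j\to0$, and consider a limit of $(K_{v_j}-p_j)/r_j$. It contains $0$. It has no bounded component, since the rescaled arcs leave every disc. So it is one of the three sets in (R3). It must be a half-line with endpoint $0$, since otherwise (R2) would exclude a tip at $p_j$. As before, the convergence is smooth on compact annuli.

The sequence $r_j$ was arbitrary. Hence, in a disc of fixed radius centred at $p_j$, the arc is a polar graph with $\sup(\rho|\alpha_j'|+\rho^2|\alpha_j''|)\to0$. By (R4) the curvatures are uniformly bounded, and the Hausdorff convergence improves to $C^1$ convergence. \qed

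We deform the unit disc by translating each circle. For a Lipschitz map $\eta:[0,1]\to\R^2$ with $\eta(1)=0$ and $|\eta'|\le1/2$, let
$$\Psi_\eta(x):=x+\eta(|x|).$$
This is a bi-Lipschitz map of $\overline{B_1}$ onto itself. It fixes $\partial B_1$ and sends the origin to $\eta(0)$. For $f\in H^1(B_1\setminus K_*)$, the Dirichlet integral of $f\circ\Psi_\eta^{-1}$ plus the length of $\Psi_\eta(K_*\cap B_1)$ equals
\begin{equation}\label{lag}
{\cal E}(f,\eta):=\int_{B_1}\bigg[\frac{\big(\partial_\rho f-(\eta'\cdot e_\phi)\,\rho^{-1}\partial_\phi f\big)^2}{1+\eta'\cdot e_\rho}+(1+\eta'\cdot e_\rho)\frac{(\partial_\phi f)^2}{\rho^2}\bigg]dx+\int_0^1|e_1+\eta'|\,d\rho.
\end{equation}
Let $f=w_*+g$ and $\eta'=b=(b_1,b_2)$. By the Cauchy-Riemann equations, the terms of second order in $(g,b)$ are
$$\int_{B_1}\Big[(\partial_\rho g-b\cdot\nabla w_*)^2+\frac{(\partial_\phi g)^2}{\rho^2}-2\,\frac{\partial_\phi g}\rho\,b\cdot\nabla\psi_*\Big]dx+\frac12\int_0^1b_2^2\,d\rho.$$
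Since $\int_{B_1}(b\cdot\nabla\psi_*)^2dx=\frac12\int_0^1|b|^2d\rho$, this expression equals
$$Q(g,b):=\int_{B_1}\Big[(\partial_\rho g-b\cdot\nabla w_*)^2+(\rho^{-1}\partial_\phi g-b\cdot\nabla\psi_*)^2\Big]dx-\frac12\int_0^1b_1^2\,d\rho.$$
We set $\|(g,b)\|^2:=\int_{B_1}|\nabla g|^2dx+\int_0^1|b|^2d\rho$.

\begin{lemma}\label{stab}
There are constants $c_*,C_*>0$ such that
$$Q(g,b)\ge2c_*\|(g,b)\|^2-C_*\int_{\partial B_1}g^2\,d\phi$$
whenever $g\in H^1(B_1\setminus K_*)$, $b_1$ is constant, and $b_2\in L^2(0,1)$.
\end{lemma}

{\bf Proof.} Put
$$A_1:=\partial_\rho g-\frac{b_2\sin(\phi/2)}{\sqrt{2\pi\rho}},\qquad A_2:=\frac{\partial_\phi g}\rho-\frac{b_2\cos(\phi/2)}{\sqrt{2\pi\rho}},\qquad I:=\int_{B_1}(A_1^2+A_2^2)\,dx,$$
and let $G(\rho):=\int_0^{2\pi}g\cos(\phi/2)\,d\phi$. We expand $Q$ using (\ref{grad}). The terms in $b_1b_2$ cancel, and an integration by parts in $\phi$ gives
$$Q=I+\tfrac12b_1^2-\sqrt{2/\pi}\;b_1\int_0^1\big(\rho^{1/2}G\big)'d\rho=I+\tfrac12b_1^2-\sqrt{2/\pi}\;b_1G(1).$$
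Here we used that $G=O(|\log\rho|^{1/2})$ as $\rho\to0$. Thus $Q\ge I+\frac14b_1^2-C\int_{\partial B_1}g^2$.

It remains to control $b_2$ and $\nabla g$. Let
$$y(\rho):=\int_0^{2\pi}g\cos\phi\,d\phi=-\int_0^{2\pi}\partial_\phi g\,\sin\phi\,d\phi.$$
Since $\int_0^{2\pi}\sin\frac\phi2\cos\phi\,d\phi=-\frac43$ and $\int_0^{2\pi}\cos\frac\phi2\sin\phi\,d\phi=\frac83$, we have
\begin{equation}\label{yy}
y'=\int_0^{2\pi}A_1\cos\phi\,d\phi-\frac43\frac{b_2}{\sqrt{2\pi\rho}},\qquad\frac y\rho=-\int_0^{2\pi}A_2\sin\phi\,d\phi-\frac83\frac{b_2}{\sqrt{2\pi\rho}}.
\end{equation}
The function $b_2$ cancels in $y'-y/(2\rho)$. Hence, for every $\eps>0$,
$$CI\ge\int_\eps^1\rho\Big(y'-\frac y{2\rho}\Big)^2d\rho=\int_\eps^1\Big(\rho y'^2+\frac{y^2}{4\rho}\Big)d\rho-\frac{y(1)^2}2+\frac{y(\eps)^2}2.$$
So $\int_0^1\rho y'^2d\rho\le C(I+y(1)^2)$. The first identity in (\ref{yy}) gives the same bound for $\int_0^1b_2^2\,d\rho$. The definitions of $A_1$ and $A_2$ then give it for $\int_{B_1}|\nabla g|^2dx$. \qed

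{\bf Proof of Theorem \ref{tip}.} The negative boundary term in Lemma \ref{stab} will be compensated by a calibration of a thin annulus around $\partial B_1$.

\medskip
{\it Step 1. Blow-up.} We may assume that the tangent at the tip is $e_1$. By (e) and the maximum principle on suitable circles, $|\psi|\le C\rho^{1/2}$. Lemma \ref{est} and interior estimates then give $|D^mw|\le C_m\rho^{1/2-m}$ for $m\geq1$. In particular $w$ has a limit at the origin, which we take to be $0$.

Let $w_r(x):=r^{-1/2}w(rx)$ and $K_r:=K/r$. As $r\to0$, the arcs $K_r$ converge to $K_*$ in $C^1$, and smoothly on compact annuli. On such annuli all derivatives of $w_r$ are uniformly bounded up to $K_r$. Any limit of the conjugates is harmonic off $K_*$, vanishes on $K_*$, and is $O(\rho^{1/2})$. After the change of variable $x\mapsto\sqrt x$, reflection and Liouville's theorem show that it is a multiple of $\psi_*$. By (e) and dominated convergence it is $\pm\psi_*$. By continuity in $r$, the sign does not depend on the subsequence.

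Changing the sign of $w$ if necessary, we conclude that $w_r\to w_*$ smoothly on compact annuli, up to both sides of the arc, and that $F(w_r,B_2)\to F(w_*,B_2)$. In particular the jump of $w$ does not vanish near the tip.

For $w_*$, formula (\ref{grad}) gives ${\cal T}e_\rho=-e_1/(2\pi\rho)$. Hence for $w$ we have
$$\int_{\partial B_\eps}{\cal T}e_\rho\,d\haus^1+\tg\to0\qquad\hbox{as }\eps\to0,$$
where $\tg$ is taken at $K\cap\partial B_\eps$ and points away from the tip. Since $\int_{\partial B_\eps}|{\cal T}|$ is bounded, (\ref{stress}) remains valid in discs centred at the tip.

We rotate $w_r$ by an angle tending to $0$, so that $K_r$ meets $\partial B_1$ at $e_1$, and keep the same notation. Taking $X=x^\perp$ in (\ref{stress}), we obtain
\begin{equation}\label{rot}
2\int_{\partial B_1}\partial_\phi w_r\,\partial_\rho w_r\,d\phi+\nu(e_1)\cdot e_1=0,
\end{equation}
where $\nu=\tg^\perp$ is the normal to $K_r$.

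\medskip
{\it Step 2. A calibration in a thin annulus.} Regard $w_r$ as a function of $(\rho,\phi)$. Extend it across the two sides of $K_r$ to a function $W$ on the set $\frac12<\rho<2$, $-1<\phi<2\pi+1$. We can do this so that $W\to\sqrt{2\rho/\pi}\cos(\phi/2)$ in $C^4$ as $r\to0$. Near $e_1$ we then have two sheets, $w_2=W(\rho,\phi)$ and $w_1=W(\rho,\phi+2\pi)$, with $w_2-w_1>1$.

Let $C_2$ be the absolute constant which appears in Step 5; it does not depend on the choices made here. We choose the parameters in the order $N,\phi_0,\tau,\Lambda$, and require $r$ to be small at the end.

Fix $N>\max\{3,2C_2\}$. Near $e_1$ define $\zeta$ by (\ref{zeta}), with $\eps=1$ and $Y=(N+2N^2s)\tg$, where $s$ is the arc length on $K_r$ measured from $e_1$. At $s=0$ the coefficient of $d$ in (\ref{exp}) is at least $N^2-2$. As $r\to0$ we have $d\to x_2$ and $s\to x_1-1$ smoothly, so that $\partial_\phi(\zeta\cdot e_\rho)\to N+1$ at $e_1$. We can therefore fix a small $\phi_0>0$ such that, for small $r$,
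\begin{equation}\label{ann1}
|\zeta|^2\le1-d^2,\qquad d\,\big(\dive\zeta-|\nabla w_2|^2+|\nabla w_1|^2\big)\ge d^2
\end{equation}
for $|\phi|\le3\phi_0$ and $|\rho-1|\le\phi_0$, and
\begin{equation}\label{ann2}
|\zeta\cdot e_\rho|\le\tfrac1{100},\qquad\partial_\phi(\zeta\cdot e_\rho)\ge N
\end{equation}
for $|\phi|\le3\phi_0$ and $\rho=1$.

Let $\omega(\phi)$ be a cut-off function equal to $1$ on $[-2\phi_0,2\phi_0]$ and supported in $(-3\phi_0,3\phi_0)$. Let $\chi(\phi)$ be one equal to $1$ on $[-\phi_0,2\pi+\phi_0]$ and supported in $(-2\phi_0,2\pi+2\phi_0)$. To the sheet $W$ we attach the cut-off $\chi$ and the field
$$\xi:=\tfrac12\big(\omega(\phi)-\omega(\phi-2\pi)\big)\zeta.$$
Two sheets are present only over $|\phi|\le2\phi_0$, and there $\xi_2-\xi_1=\zeta$.

Next we fix a constant $\tau\le1/2$ with $\tau|\nabla W|\le1/200$ and $\tau^{-2}>100C_2$. By (\ref{exp}) and (\ref{ann1}) we can take it so small that (H2) holds. Finally, for $\Lambda$ large, let
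$$\ell:=\frac1{80\Lambda},\qquad V:=\{|\rho-1|<2\ell\},\qquad q:=-\Big(\frac1{40}+\Lambda(\rho-1)\Big)e_\rho.$$
In $V$ we have $|q|\le1/20$ and $L\ge\Lambda$. So (H1) and (H3) hold for $\Lambda$ large.

To check (H4), note that $\nabla\chi=0$ wherever $\chi=1$. By compactness, $|\nabla\chi|-\frac L8(1-\chi)\le\phi_0/4$ for $\Lambda$ large. Moreover $|d|\ge\phi_0/2$ wherever $\nabla\chi\ne0$. So this expression is at most $|d|/2$. Also $4\tau^2|\Delta w_i|^2/L\le Cd^2/\Lambda<|d|/2$ off $K_r$. Hence (H4) follows from (\ref{ann1}).

All these choices are uniform for small $r$. Thus (\ref{Phi}) defines a calibration $\Phi$ for $w_r$ in an annulus $V$ independent of $r$. We shall prove that, for small $r$, the function $w_r$ is the unique Dirichlet minimizer in $U:=B_{1+\ell}$.

\medskip
{\it Step 3. Convergence of minimizers.} Fix a constant $M$ with $|w_r|\le M-1$ in $B_2$ for all small $r$. By truncation and the compactness theorem in $SBV$, the minimum of $F(\cdot,\overline U)$ among functions equal to $w_r$ outside $U$ is attained by a function bounded by $M$. The truncation at level $M$ of any minimizer is again a minimizer. So it suffices to prove that every minimizer bounded by $M$ equals $w_r$.

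Suppose, for contradiction, that there are $r_j\to0$ and such minimizers $v_j\ne w_{r_j}$. A subsequence converges in $L^1(B_2)$ to a function $v_\infty$ equal to $w_*$ outside $U$, and
$$F(v_\infty,B_2)\le\liminf F(v_j,B_2)\le\limsup F(v_j,B_2)\le F(w_*,B_2).$$
Extend $v_\infty$ by $w_*$ to the plane. By the first part of (R1) it is a minimizer in every disc, and by the second part $v_\infty=w_*$. In particular the energies converge.

Each of the two terms of $F$ is lower semicontinuous on open sets. Hence the length measures of $S_{v_j}$ converge weakly to that of $K_*$. By the density lower bound, $K_{v_j}\to K_*$ locally in $U$ in the Hausdorff sense. So Lemma \ref{conv} applies with $R'=1+\ell/2$.

From now on $j$ is large, and we write $v=v_j$ and $r=r_j$. The arc $K_v$ crosses $\partial B_1$ at a single point $e^{i\vartheta}$, and $\vartheta\to0$. Define
$$t(\phi):=v(e^{i\phi})-W(1,\phi)\qquad\hbox{for }\vartheta<\phi<2\pi+\vartheta.$$
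By Lemma \ref{est} and interior estimates, $\nabla v$ is uniformly bounded near $\partial B_1$. The convergence in $L^1$ therefore gives $\sup|t|\to0$. In particular $|t|<\tau$.

\medskip
{\it Step 4. The estimate in the disc.} Let $\tilde v(x):=v(e^{i\vartheta}x)$, so that $F(\tilde v,B_1)=F(v,B_1)$. In $\overline{B_1}$, both $K_r$ and $K_{\tilde v}$ are graphs over intervals of the $x_1$-axis, with slopes tending to $0$, and both end at $e_1$. Parametrizing these intervals affinely, we can write the two arcs as the images of $K_*\cap\overline{B_1}$ under $\Psi_{\eta_r}$ and $\Psi_\eta$. The first components of $\eta_r$ and $\eta$ are affine, and $\eta_r(0)=0$. Set
$$f_r:=w_r\circ\Psi_{\eta_r},\qquad g:=\tilde v\circ\Psi_\eta-f_r,\qquad b:=\eta'-\eta_r'.$$
Then $b_1$ is constant, and
$$F(w_r,B_1)={\cal E}(f_r,\eta_r),\qquad F(v,B_1)={\cal E}(f_r+g,\eta).$$
By Lemma \ref{conv}, and by Step 1 applied at all scales smaller than $r$,
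$$\eps_j:=\sup|\eta'|+\sup|\eta_r'|+\sup_{B_1}\rho^{1/2}|\nabla f_r-\nabla w_*|\to0.$$

The bulk integrand in (\ref{lag}) is a quadratic form in $\nabla f$, with coefficients depending smoothly on $\eta'$. Expand it at $(\nabla f_r,\eta_r')$ to second order, and replace the base point by $(\nabla w_*,0)$ in the second order terms. The total error is at most $C\eps_j(|\nabla g|^2+|b|^2/\rho)$. For the length integrand the corresponding error is at most $C\eps_j|b|^2$. Hence
$$F(v,B_1)-F(w_r,B_1)\ge(\hbox{terms linear in }g,b)+Q(g,b)-C\eps_j\|(g,b)\|^2.$$

The term linear in $b$ is the left-hand side of (\ref{stress}) for $w_r$ in $B_1$, with $X=(\eta-\eta_r)(|\Psi_{\eta_r}^{-1}(\cdot)|)$. It vanishes by Step 1, because $X=0$ on $\partial B_1$.

The term linear in $g$ is $2\int_{B_1}\nabla w_r\cdot\nabla(g\circ\Psi_{\eta_r}^{-1})\,dx$. By (a) and (b) it equals $2\int_{\partial B_1}g\,\partial_\rho w_r\,d\phi$. The tip does not contribute, because $g$ is bounded and $|\nabla w_r|\le C\rho^{-1/2}$. Lemma \ref{stab} now gives, for large $j$,
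\begin{equation}\label{in}
F(v,B_1)-F(w_r,B_1)\ge2\int_{\partial B_1}g\,\partial_\rho w_r\,d\phi+c_*\|(g,b)\|^2-C_*\int_{\partial B_1}g^2\,d\phi.
\end{equation}

\medskip
{\it Step 5. The estimate in the annulus.} Let $A:=\overline U\setminus\overline{B_1}$. In (\ref{calin}) take $\varphi=\min\{1,(\rho-1)_+/\eps\}$ in a neighbourhood of $\overline U$, and let $\eps\to0$. We get
$$F(v,A)-F(w_r,A)\ge\int_AD(x,v)\,dx+{\cal B},\qquad{\cal B}:=\int_{\partial B_1}\big(\Phi(x,w_r)-\Phi(x,v)\big)\cdot e_\rho\,d\phi.$$
On $\partial B_1$ we have $\Phi(x,w_r)=\xi$ for $0<\phi<2\pi$. For $\vartheta<\phi<2\pi+\vartheta$ we have
$$\Phi(x,v)=\xi+2t\nabla W-\big(1-R(t/\tau)\big)\big(\xi-q+2t\nabla W\big).$$
By (\ref{ann2}) and the choice of $\tau$ and $q$,
$$(\xi-q+2t\nabla W)\cdot e_\rho\ge-\tfrac1{200}+\tfrac1{40}-\tfrac1{100}=\tfrac1{100}.$$
Also $1-R(t/\tau)\ge t^2/\tau^2$. Using (\ref{ann2}) again, for either sign of $\vartheta$,
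$$\int_0^{2\pi}\xi\cdot e_\rho\,d\phi-\int_\vartheta^{2\pi+\vartheta}\xi\cdot e_\rho\,d\phi=\int_0^\vartheta\zeta\cdot e_\rho\,d\phi\ge\vartheta\,\nu(e_1)\cdot e_1+\tfrac N2\vartheta^2.$$
Therefore, with the integrals of $t$ taken over $(\vartheta,2\pi+\vartheta)$,
$${\cal B}\ge\vartheta\,\nu(e_1)\cdot e_1+\tfrac N2\vartheta^2-2\int t\,\partial_\rho W\,d\phi+\frac1{100\tau^2}\int t^2d\phi.$$

On the unit circle $t(\phi+\vartheta)=g(e^{i\phi})+W(1,\phi)-W(1,\phi+\vartheta)$. The $C^2$ norm of $W$ is bounded by an absolute constant. So there is an absolute constant $C_1$ such that
$$\int_{\partial B_1}g^2d\phi\le C_1\Big(\vartheta^2+\int t^2d\phi\Big)$$
and
$$-2\int t\,\partial_\rho W\,d\phi\ge-2\int_{\partial B_1}g\,\partial_\rho w_r\,d\phi+2\vartheta\int_{\partial B_1}\partial_\phi w_r\,\partial_\rho w_r\,d\phi-C_1\Big(\vartheta^2+\int t^2d\phi\Big).$$

We now add the resulting estimate to (\ref{in}). The terms linear in $g$ cancel, and those linear in $\vartheta$ cancel by (\ref{rot}). With $C_2:=(1+C_*)C_1$ we obtain
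\begin{align*}
0\ge F(v,\overline U)-F(w_r,\overline U)\ge{}&c_*\|(g,b)\|^2+\int_AD(x,v)\,dx\\
&+\Big(\frac N2-C_2\Big)\vartheta^2+\Big(\frac1{100\tau^2}-C_2\Big)\int t^2d\phi.
\end{align*}
By the choice of $N$ and $\tau$, all four terms on the right vanish. Thus $\vartheta=0$, $t=0$, $\eta=\eta_r$, and $g=0$, so that $v=w_r$ in $B_1$. By (C1), $v=w_r$ in $A$ as well. This contradicts $v\ne w_r$. \qed

{\bf Remark.} The theorem gives many explicit minimizers with a tip. If $p$ is holomorphic near $0$, real on the real axis, and $p(0)=1$, then ${\rm Re}\,\big(\sqrt{2z/\pi}\;p(z)\big)$, with the cut along $K_*$, is the unique Dirichlet minimizer in a small disc. Since Step 3 uses compactness, the proof gives no explicit value for the radius.

\section{The general case}

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be open, and let $w\in SBV_{\rm loc}(\Om)$ have locally finite energy. The following statements are equivalent:
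\begin{description}
\item[(i)] $K_w$ is a network and $w$ satisfies {\rm(a)--(f)};
\item[(ii)] every point of $\Om$ has a neighbourhood in which $w$ is the unique Dirichlet minimizer;
\item[(iii)] every point of $\Om$ has a neighbourhood in which $w$ is a Dirichlet minimizer.
\end{description}
\end{theorem}

{\bf Proof.} Statement (i) implies (ii) by Theorem \ref{reg} and the remark following it, and by Theorems \ref{tri} and \ref{tip}. Clearly (ii) implies (iii).

Assume (iii). By \cite[Theorem 1.1]{De}, near each of its points $K_w$ consists of one, two, or three $C^1$ arcs issuing from that point. Two arcs have opposite tangents, and three arcs form angles of $2\pi/3$. Points with one or three arcs form a locally finite set. Points with two arcs are regular by (R2). So $K_w$ is a network and (d) holds. Conditions (a)--(c) are the Euler equations \cite{MS,AFP}. At a tip, the blow-ups are homogeneous crack tips and the Dirichlet energies converge (\cite{Bo}, \cite[Theorem 2.2.3 and Proposition 2.6.1]{DF}). This gives (e).

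To prove (f), let $x_0$ be a regular point or a triple junction. Near $x_0$ the function $w$ is Lipschitz on each side, by (\ref{vert}) in the second case. Suppose that two adjacent sides have the same limit $c$ at $x_0$. Let $\varphi$ be a cut-off function equal to $1$ on $B_{r/2}(x_0)$ and supported in $B_r(x_0)$, with $|\nabla\varphi|\le C/r$. On those two sides replace $w$ by $c+(1-\varphi)(w-c)$. This increases the Dirichlet integral by at most $Cr^2$, and decreases the length of the discontinuity set by at least $r/2$. For small $r$ this contradicts (iii). \qed

\begin{thebibliography}{99}
\bibitem{ABD} G. Alberti, G. Bouchitt\'e, G. Dal Maso: The calibration method for the Mumford-Shah functional and free-discontinuity problems. {\it Calc. Var. Partial Differential Equations\/} 16 (2003), 299--333.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara: {\it Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
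\bibitem{AM} J. Andersson, H. Mikayelyan: Regularity up to the crack-tip for the Mumford-Shah problem. arXiv:1512.05094.
\bibitem{BM} M. Bonacini, M. Morini: Stable regular critical points of the Mumford-Shah functional are local minimizers. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire\/} 32 (2015).
\bibitem{Bo} A. Bonnet: On the regularity of edges in image segmentation. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire\/} 13 (1996).
\bibitem{BD} A. Bonnet, G. David: Cracktip is a global Mumford-Shah minimizer. {\it Ast\'erisque\/} 274 (2001).
\bibitem{CMM} F. Cagnetti, M.G. Mora, M. Morini: A second order minimality condition for the Mumford-Shah functional. {\it Calc. Var. Partial Differential Equations\/} 33 (2008).
\bibitem{CP} M. Carioni, G. Patrini: A non-zero gap for the planar Mumford-Shah convex lifting and the nonexistence of crack-tip calibrations. arXiv:2611.26245.
\bibitem{Cr} R. Cristoferi: A second order local minimality criterion for the triple junction singularity of the Mumford-Shah functional. arXiv:1604.04143.
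\bibitem{DMM} G. Dal Maso, M.G. Mora, M. Morini: Local calibrations for minimizers of the Mumford-Shah functional with rectilinear discontinuity sets. {\it J. Math. Pures Appl.\/} 79 (2000); arXiv:math/0006073.
\bibitem{De} F. Deangelis: Solution of the Mumford-Shah conjecture. arXiv:2609.26732.
\bibitem{DDF} F. Deangelis, C. De Lellis, M. Focardi: A remark on the global minimality of the cracktip. arXiv:2610.33900.
\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci: Existence theorem for a minimum problem with free discontinuity set. {\it Arch. Rational Mech. Anal.\/} 108 (1989).
\bibitem{DF} C. De Lellis, M. Focardi: {\it The Regularity Theory for the Mumford-Shah Functional on the Plane}. arXiv:2308.14660.
\bibitem{DFG} C. De Lellis, M. Focardi, S. Ghinassi: Endpoint regularity for $2d$ Mumford-Shah minimizers: on a theorem of Andersson and Mikayelyan. {\it J. Math. Pures Appl.\/} 155 (2021); arXiv:2010.04888.
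\bibitem{FHLS} J. Fischer, S. Hensel, T. Laux, T.M. Simon: Local minimizers of the interface length functional based on a concept of local paired calibrations. arXiv:2212.11840.
\bibitem{LM} G. Lawlor, F. Morgan: Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms. {\it Pacific J. Math.\/} 166 (1994).
\bibitem{Mo} M.G. Mora: Local calibrations for minimizers of the Mumford-Shah functional with a triple junction. {\it Commun. Contemp. Math.\/} 4 (2002).
\bibitem{MM} M.G. Mora, M. Morini: Local calibrations for minimizers of the Mumford-Shah functional with a regular discontinuity set. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire\/} 18 (2001).
\bibitem{MS} D. Mumford, J. Shah: Optimal approximations by piecewise smooth functions and associated variational problems. {\it Comm. Pure Appl. Math.\/} 42 (1989).
\bibitem{OA} OpenAI: Interior regularity of planar Mumford-Shah minimizers. Preprint, 2026, github.com/openai/math.
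\bibitem{Wh} B. White: A strong minimax property of nondegenerate minimal submanifolds. {\it J. Reine Angew. Math.\/} 457 (1994).
\end{thebibliography}

\end{document}
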